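\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}
\title[Very ampleness of general bundles]{Sharp criteria for very ampleness of general vector bundles over ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern classes for which the general prioritary bundle of rank $r\ge2$ is very ample are determined on all rational ruled surfaces. For non negative discriminant the same is done on ruled surfaces of genus $g$ and invariant $e\ge 2g-1$, and, in an explicit range of first Chern classes, on all other ruled surfaces. As an application, the existence problem for a family of threefold scrolls is solved completely.
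\end{abstract}
\maketitle

\section{Introduction.}

A very ample vector bundle $\E$ of rank $r$ on a smooth surface $Y$ embeds $\PP(\E)$ as a linear scroll of dimension $r+1$. A manifold of this dimension always fits in $\PP^{2r+3}$ and seldom in a smaller space. One may therefore hope that a general bundle, positive enough on curves, is very ample exactly when it has at least $2r+4$ sections.

Alzati and Besana \cite[Theorems 4.2 and 5.2]{ab} gave sufficient numerical conditions for very ampleness of rank two bundles on rational and elliptic ruled surfaces. Later Coskun and Huizenga \cite{ch} decided when the general bundle on a Hirzebruch surface $\mathbf F_e$ is globally generated, and Huizenga and Kopper \cite{hk} decided when the general stable bundle is globally generated and ample. In this paper the corresponding problem for very ampleness is solved, in every rank $r\ge2$. As in \cite{ch}, ``general'' refers to Walter's irreducible stack of prioritary sheaves. On $\mathbf F_e$ this stack contains all semistable sheaves.

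Section 3 contains the main tool, Theorem \ref{three}, which holds on any surface. If a bundle stays very ample after three elementary modifications, then it stays very ample after any number of general ones, as long as $2r+4$ sections are left. There is a similar statement for $k$-very ampleness.

Section 4 gives the necessary and sufficient criterion on $\mathbf F_e$, see Theorem \ref{main}. Apart from the constraints coming from the fibres and the minimal section, the condition is $\chi(\E)\ge 2r+4$. There are exactly two exceptions, both threefolds in $\PP^6$. We also show that \cite[Theorem 4.2]{ab} needs a restriction on its parameter $z$, and that under this restriction three of its six hypotheses can be dropped.

Section 5 treats ruled surfaces of genus $g\ge1$ and bundles of non negative discriminant. The answer is complete when $e\ge 2g-1$, in particular on all elliptic ruled surfaces with $e>0$, see Theorem \ref{genus}. For smaller $e$ it is obtained under an explicit lower bound on $c_1$, see Theorem \ref{any}; the first Chern classes below that bound are not treated.

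In Section 6 we list the Chern classes of all very ample rank two bundles on $\mathbf F_e$, general or not, having degree $3$ on the fibres. The scroll of degree $9$ over $\mathbf F_1$, left undecided in \cite[Section 7]{ab}, turns out to exist.

\section{Notation and background material}

We work over $\CC$, and $Y$ is a smooth projective surface with canonical class $K$. For a torsion free sheaf of rank $r$ on $Y$ we use:
\begin{itemize}
\item $c_1,c_2,\chi$: its Chern classes and Euler characteristic;
\item $\Delta=2rc_2-(r-1)c_1^2$: its discriminant;
\item $d=c_1^2-c_2$: the degree of the associated scroll.
\end{itemize}
When $r$ and $c_1$ are fixed, lowering $\chi$ by one raises $\Delta$ by $2r$. Projective bundles parametrize rank one quotients. When $Y$ is (geometrically) ruled we also use:
\begin{itemize}
\item $\rho:Y\to C$: the ruling, over a curve of genus $g$;
\item $f$, $C_0$: a fibre and a minimal section, with $C_0^2=-e$;
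\item $H$: the class $C_0+ef$ if $e\ge0$, and $C_0+\frac e2f$ if $e<0$;
\item $a,b$: the numbers defined by $c_1\equiv aH+bf$.
\end{itemize}
Thus $H^2=\max\{e,0\}$, $a=c_1f$, and $b=c_1C_0$ if $e\ge0$. For a line bundle $L\equiv nH+\beta f$ with $n\ge0$, the minimal slope of $\rho_*L$ is $\beta$, see \cite{bu}. Hence
\begin{equation}\label{van}
h^1(L)=h^2(L)=0\quad\text{if }n\ge0,\ \beta>2g-2.
\end{equation}
Let $\F',\F''$ have ranks $u,r-u$, and suppose that $\F'(-(m+1)C_0)$ and $\F''(-mC_0)$ are pulled back from $C$. If $c_1(\F')\equiv u(m+1)H+b_1f$ and $c_1(\F'\oplus\F'')\equiv aH+bf$, the splitting principle gives
\begin{equation}\label{disc}
\Delta(\F'\oplus\F'')=2(ub-rb_1)-u(r-u)H^2.
\end{equation}

A torsion free sheaf $\E$ on a ruled surface is \emph{prioritary} if $\mathrm{Ext}^2(\E,\E(-f))=0$ for every fibre $f$. By Serre duality this holds if $\E$ is balanced on a general fibre, i.e.\ the degrees of its summands there differ by at most one. It also holds if $\E$ is slope semistable for a polarization $A$ with $A(K+f)<0$. When $e\ge2g-1$ every polarization has this property.

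We use the following theorem of Walter \cite[Proposition 2 and its proof]{w}, see also \cite[Section 2]{ch}. \emph{For fixed $r\ge2$, $c_1$ and $\chi$, the stack of prioritary sheaves is irreducible when not empty. Its general member is locally free and balanced on a general fibre.} We call this member \emph{the general bundle with invariants $(r,c_1,\chi)$}. For $e\ge 2g-1$ our results thus apply to the general point of every non empty moduli space of semistable sheaves of rank at least two.

\begin{definition}
A coherent sheaf $\F$ on $Y$ is $k$-very ample if $H^0(\F)\to H^0(\F\otimes\OO_Z)$ is onto for every subscheme $Z\subset Y$ of length $k+1$.
\end{definition}

\begin{lemma}\label{basic}
\begin{itemize}
\item[i)] A vector bundle is very ample if and only if it is $1$-very ample.
\item[ii)] If $0\to\F'\to\F\to\F''\to0$ is exact, $\F'$ and $\F''$ are $k$-very ample, and $h^1(\F')=0$, then $\F$ is $k$-very ample.
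\item[iii)] To be $k$-very ample with $h^1=h^2=0$ is an open condition in flat families.
\end{itemize}
\end{lemma}

\begin{proof}
i) Every length two subscheme of $\PP(\F)$ lies in some $\PP(\F_{|Z})\simeq Z\times\PP^{r-1}$, and is separated by $H^0(\F_{|Z})$. Conversely, every linear form on $H^0(\F_{|Z})$ factors through $H^0(\OO_\xi(1))$ for some $\xi\subset\PP(\F_{|Z})$ of length at most two. This is clear if $Z$ is reduced. If $\OO_Z=\CC[\varepsilon]$ and the form is $s_0+\varepsilon s_1\mapsto\lambda_0(s_0)+\lambda_1(s_1)$, take the section over $Z$ defined by $\lambda_1+\varepsilon\lambda_0$, or the point $[\lambda_0]$ if $\lambda_1=0$.

ii) This follows from the right exactness of $\otimes\,\OO_Z$.

iii) Near a sheaf without higher cohomology, the spaces $H^0(\F_s)$ form a vector bundle on the base $S$. The cokernels of the evaluation maps are then the fibres of a coherent sheaf on $S\times Y^{[k+1]}$. Its support has closed image in $S$.
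\end{proof}

\begin{lemma}\label{fibres}
Let $\F$ be a torsion free sheaf on a ruled surface, and let $k\ge0$. Assume:
\begin{itemize}
\item[a)] on every fibre, $\F_{|f}$ modulo torsion is a sum of line bundles of degree $\ge k$;
\item[b)] $h^1(\F(-\rho^*\dd))=0$ for every effective divisor $\dd$ of degree $k+1$ on $C$.
\end{itemize}
Then $\F$ is $k$-very ample and $h^1(\F)=h^2(\F)=0$.
\end{lemma}

\begin{proof}
Each $\F_{|f}$ is $k$-very ample with $h^1=0$. By Lemma \ref{basic} ii) the same holds for $\F_{|\rho^*\dd}$, which is a successive extension of such sheaves. Any $Z$ of length $k+1$ lies in some $\rho^*\dd$, and by b) the sections of $\F_{|\rho^*\dd}$ lift to $Y$. The same restriction sequence gives $h^1(\F)=0$. Finally $h^2(\F)=0$ because $R^1\rho_*\F=0$.
\end{proof}

\section{Inner projections and double points}

Let $\F$ be a vector bundle of rank $r$ on $Y$ and let $\pi:X=\PP(\F)\to Y$. A \emph{configuration} is a finite set $W\subset X$ on which $\pi$ is injective. Each $x\in W$ defines a quotient $\F\to\CC_{\pi(x)}$, and we set
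\[
\F_W=\ker\Big(\F\to\bigoplus_{x\in W}\CC_{\pi(x)}\Big).
\]
Passing from $H^0(\F)$ to $H^0(\F_W)$ amounts to projecting $X$ from $W$.

These elementary modifications are used in \cite{ch} to compute the cohomology of general bundles. In rank one, very ampleness after imposing general points was proved by d'Almeida and Hirschowitz \cite{dh} on $\PP^2$, and by Coppens \cite{co} for high powers of a very ample line bundle on any manifold. The next theorem asks only for one good configuration of fixed size. Its proof is a tangent space count in the style of Terracini's lemma.

\begin{theorem}\label{three}
Let $k\ge0$. Suppose that some configuration $W_0$ of $2k+1$ points imposes independent conditions on $H^0(\F)$, and that $\F_{W_0}$ is $k$-very ample. Then the same holds for a general configuration of $n$ points, for every
\[
n\le h^0(\F)-(k+1)(r+2).
\]
\end{theorem}

\begin{proof}
Put $V=H^0(\F)$ and $\ell=k+1$. Call $W$ \emph{good} if $V\to\F/\I_Z\F_W$ is onto for all $Z$ of length $\ell$. This is equivalent to the two properties in the statement. Subsets of good configurations are good. Goodness is open in $W$, by the argument of Lemma \ref{basic} iii). So general configurations of at most $2\ell-1$ points are good.

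\textbf{Step 1: tangent spaces.} Let $\hat X$ be the total space of $\F^*$ minus the zero section. It has dimension $r+2$ and is a $\CC^*$-bundle over $X$. Let $\mathrm{ev}:\hat X\to V^*$ be the evaluation map.

Let $x\in X$ lie over $p$. In a suitable local frame we have $\F_x=\mathfrak m_p\oplus\OO^{r-1}$ and $\mathfrak m_p\F_x=\mathfrak m_p^2\oplus\mathfrak m_p^{\oplus(r-1)}$. At any point of $\hat X$ over $x$, the image of the differential of $\mathrm{ev}$ is spanned by the values at $p$ of the $r$ components of a section and by the two derivatives of the first component. Hence it is the image $\Theta_x$ of $(\F/\mathfrak m_p\F_x)^*$ in $V^*$.

Write $\Theta_W=\sum_{x\in W}\Theta_x$, and let $\tau(n)$ be its dimension for a general $W$ of $n$ points. Taking a good $W$ of $\ell$ points and $Z=\pi(W)$, we get $\tau(\ell)=\ell(r+2)$. Two independent sections give functions on $\hat X$ which are homogeneous of degree one and have non constant ratio. Their differentials are therefore independent at a general point. Applying this to the sections annihilated by $\Theta_W$, we find $\tau(n+1)\ge\min\{\tau(n)+2,\dim V\}$. Consequently
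\begin{equation}\label{tau}
\tau(n)\ge\ell(r+2)+n\qquad\text{if }\ 2\ell\le n\le\dim V-\ell(r+2).
\end{equation}

\textbf{Step 2: a cone of linear forms.} Fix a configuration $J$ of $j\le\ell$ points. Let $S_J\subset V^*$ be the union of the images of $(\F/\I_Z\F_J)^*$, where $Z$ runs over the schemes of length $\ell$ whose support contains $\pi(J)$. We claim that $\dim S_J\le\ell(r+2)$.

Let $Z$ have lengths $t_1,\dots,t_j\ge1$ at the points of $\pi(J)$, and total length $t_0$ elsewhere. Schemes of length $t$ on $Y$ depend on $2t$ parameters \cite{fo}, and those supported at a given point depend on $t-1$ parameters \cite{br}. So $Z$ depends on $2t_0+\sum_{\nu\ge1}(t_\nu-1)$ parameters. The sheaf $\F_J$ is locally generated by $r+1$ elements, so
\[
\mathrm{length}\,(\F/\I_Z\F_J)\le rt_0+\sum_{\nu\ge1}\big(1+(r+1)t_\nu\big).
\]
The two numbers add up to $\ell(r+2)$, as claimed.

All the linear spaces forming $S_J$ contain $\Theta_J$. Hence the image $\bar S_J$ of $S_J$ in $V^*/\Theta_J$ is a constructible cone with
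\begin{equation}\label{cone}
\dim\bar S_J\le\ell(r+2)-\dim\Theta_J.
\end{equation}

\textbf{Step 3: a minimal failure.} Let $n$ be the least size for which a general configuration is not good, and suppose $n\le\dim V-\ell(r+2)$. We know that $n\ge2\ell$. For general $W$ of size $n$ there are a scheme $Z$ and a non zero linear form $\varphi$ on $\F/\I_Z\F_W$ vanishing on $V$. Let $J\subset W$ consist of the points over the support of $Z$. Then
\[
\F/\I_Z\F_W=\F/\I_Z\F_J\ \oplus\bigoplus_{x\in W\setminus J}\F/\F_x .
\]
All proper subsets of $W$ are good, so $\varphi$ is non zero on each summand $\F/\F_x$. Its components there are points $\hat x\in\hat X$ over $x$, and they satisfy
\begin{equation}\label{rel}
\sum_{x\in W\setminus J}\mathrm{ev}(\hat x)\in S_J.
\end{equation}

The existence of such lifts is a constructible condition. After ordering the points, it therefore holds on a dense open subset of $X^n$ with $J$ equal to the first $j$ points, for one fixed $j\le\ell$. Shrink this subset so that $\dim\Theta_W=\tau(n)$ on it. Fix $J$ in its projection to $X^j$, and put $i=n-j\ge1$. Let $U\subset X^i$ be the corresponding slice, which is open and dense, and let $\hat U\subset\hat X^i$ be its preimage. Consider
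\[
\sigma:\hat U\to V^*/\Theta_J,\qquad(\hat x_1,\dots,\hat x_i)\mapsto\sum\mathrm{ev}(\hat x_\nu).
\]
By Step 1 its differential has constant rank $\tau(n)-\dim\Theta_J$. So \eqref{cone} gives
\[
\dim\sigma^{-1}(\bar S_J)\le i(r+2)+\ell(r+2)-\tau(n).
\]
On the other hand, $\sigma^{-1}(\bar S_J)$ maps onto $U$ by \eqref{rel}, and it is stable under the diagonal action of $\CC^*$. Its dimension is thus at least $i(r+1)+1$. We obtain $\tau(n)\le\ell(r+2)+i-1$, which contradicts \eqref{tau}.
\end{proof}

\begin{corollary}\label{deform}
Let $Y$ be ruled and let $\F$ be a bundle of rank $r\ge2$, balanced on a general fibre. Suppose that $\F_{W_0}$ satisfies the assumptions of Lemma \ref{fibres} for some configuration $W_0$ of $2k+1$ points. Then for every $\chi\le\chi(\F)$ the general bundle $\E$ with invariants $(r,c_1(\F),\chi)$ exists, and $h^0(\E)\le\max\{\chi,0\}$. If moreover $\chi\ge(k+1)(r+2)$, then $\E$ is $k$-very ample and $h^1(\E)=h^2(\E)=0$.
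\end{corollary}

\begin{proof}
By Lemma \ref{fibres}, $\F_{W_0}$ has no higher cohomology. So $\F$ has none, and $W_0$ satisfies the hypothesis of Theorem \ref{three}. Let $W$ be a general configuration of $\chi(\F)-\chi$ points. Then $\F_W$ is prioritary with the given invariants, and $h^0(\F_W)=\max\{\chi,0\}$. Now apply Theorem \ref{three}, Lemma \ref{basic} iii), semicontinuity and Walter's theorem.
\end{proof}

For the converse we need the classical double point relations for scrolls. We derive them in the form required.

\begin{lemma}\label{double}
Let $\E$ be a very ample bundle of rank $r$ on $Y$. Then $h^0(\E)\ge2r+1$. If $h^0(\E)\le2r+2$ then
\begin{equation}\label{c3}
\big((r+1)^2-d\big)c_1+\tbinom{r+2}3K\equiv0.
\end{equation}
If $h^0(\E)\le2r+3$ then the following number vanishes:
\[
\delta=d^2-(r^2+3r+3)d-\tbinom{r+2}2c_1^2-\Big(\tbinom{r+2}3+\tbinom{r+3}3\Big)c_1K-\tbinom{r+3}4\big(K^2-c_2(Y)\big).
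\]
\end{lemma}

\begin{proof}
Blow up the diagonal of $Y\times Y$. Let $D$ be the exceptional divisor and $q_1,q_2$ the projections. The spaces $H^0(\E_{|Z})$, for $Z$ of length two, form a bundle on the blow up which is an extension of $q_1^*\E$ by $q_2^*\E(-D)$. By Lemma \ref{basic} i) it is a quotient of $H^0(\E)\otimes\OO$. The kernel $\N$ is a bundle of rank $h^0(\E)-2r$. With $h_\nu=q_\nu^*c_1$ and $d_\nu=q_\nu^*(c_1^2-c_2)$,
\begin{equation}\label{chern}
c(\N)=(1-h_1+d_1)\Big(\frac1{(1-D)^r}-\frac{h_2}{(1-D)^{r+1}}+\frac{d_2}{(1-D)^{r+2}}\Big).
\end{equation}
In particular $c_1(\N)\ne0$, so $\N\neq0$.

Let $\alpha_j$ be a class of codimension $j$ on $Y\times Y$, with restriction $\bar\alpha_j$ to the diagonal. Then $D\alpha_3=0$, $D^2\alpha_2=-\bar\alpha_2$, $D^3\alpha_1=K\bar\alpha_1$, and $D^4=c_2(Y)-K^2$. Expanding \eqref{chern} with these rules gives $c_4(\N)=\delta$. It also shows that $c_3(\N)\,q_1^*A$ is the intersection of $A$ with the left side of \eqref{c3}, for any divisor $A$. Chern classes above the rank vanish, and the lemma follows.
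\end{proof}

\begin{proposition}\label{few}
Let $\E$ be a very ample bundle of rank $r\ge2$ on a ruled surface, with $h^0(\E)\le\chi$ and $a>r$. Put $b'=b+aH^2/2$. Assume $b'\ge r+1$ if $g=0$, and $b'\ge2gr+2$ if $g\ge1$. Then $\chi\ge2r+4$, unless $g=0$, $r=2$, $\chi=7$, $a=3$ and $b'\in\{3,7/2\}$.
\end{proposition}

\begin{proof}
Set $\gamma=g-1$, $x=a-1\ge r$, $y=b'+\gamma$, $P=xy$ and $R=r(r+1)(r+2)$. Intersection theory on $Y$ and Riemann--Roch give
\begin{gather*}
c_1(c_1+K)=2(P+\gamma),\qquad -c_1K=2\big(y-(x+2)\gamma\big),\\
K^2-c_2(Y)=-4\gamma,\qquad d=\chi+P+(r+1)\gamma.
\end{gather*}
By Lemma \ref{double}, $\chi\ge2r+1$.

\textbf{Case 1:} $\chi\le2r+2$. Intersecting \eqref{c3} with $f$ gives $((r+1)^2-d)a=R/3$, so $d<(r+1)^2$. If $g\ge1$ this contradicts $d>P\ge r(2r+2)$. If $g=0$, then $x=y$ because $c_1$ is proportional to $K$. Hence $d\ge x^2+r$, which forces $x=r$. The equation becomes $r(r+2)=3(3r+2-\chi)\in\{3r,3r+3\}$. It has no solution with $r\ge2$.

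\textbf{Case 2:} $\chi=2r+3$ and $g\ge1$. For $\chi=2r+3$ and any $g$, substitution gives
\begin{equation}\label{delta}
\begin{split}
\delta={}&P(P-2r^2-2r+1)-\tfrac23R(x+2)\gamma+\big(\tfrac23Ry-r(r+1)(2r+3)\big)\\
&+(r+1)\gamma\big(2P+1-r^2+(r+1)\gamma\big)+\tfrac16R(r+3)\gamma .
\end{split}
\end{equation}
Here $y\ge2r+2+(2r+1)\gamma$. Thus $P\ge2x(r+1)$ and $P-2r^2-2r\ge r(2r+1)\gamma$. The first term therefore exceeds $2xr(r+1)(2r+1)\gamma\ge\frac23R(x+2)\gamma$. The last three terms are non negative. So $\delta>0$, against Lemma \ref{double}.

\textbf{Case 3:} $\chi=2r+3$ and $g=0$. Put $t=\sqrt P\ge r$. Since $x+y\ge2t$, \eqref{delta} gives
\begin{align*}
\delta&=P^2-(2r^2+4r+1)P+\tfrac23R(x+y)-\tfrac16R(r+1)\\
&\ge\Phi(t):=t^4-(2r^2+4r+1)t^2+\tfrac43Rt-\tfrac16R(r+1).
\end{align*}
We have
\[
\Phi(r)=\tfrac16r(r-1)^2(r-2),\qquad\Phi'(r)=\tfrac23r(2r^2-6r+1),
\]
and $\Phi''(t)\ge8r^2-8r-2>0$ for $t\ge r$. Hence $\delta>0$ if $r\ge3$.

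If $r=2$, then $\Phi(t)=(t-2)(t^3+2t^2-13t+6)$. The cubic factor increases for $t\ge2$, and its value at $\sqrt6$ is $18-7\sqrt6>0$. As $\delta=0$, the integer $P=d-4$ must be $4$ or $5$. So $x=2$ and $y\in\{2,5/2\}$.
\end{proof}

\section{A necessary and sufficient criterion on rational ruled surfaces}

In this section $Y=\mathbf F_e$. We begin by showing that the two exceptions in Proposition \ref{few} occur. The one on $\mathbf F_0$ has degree $8$ and appears in Ionescu's list \cite{io}.

\begin{lemma}\label{sporadic}
For $(e,a,b)=(0,3,3)$ and $(1,3,2)$ there is a very ample prioritary bundle of rank two with $h^0=7$ and $h^1=h^2=0$.
\end{lemma}

\begin{proof}
Consider the globally generated bundles of rank five
\[
\G=\OO(H+f)\oplus\OO(H)^{2}\oplus\OO(f)^{2}\ \text{ on }\mathbf F_0,\qquad
\G=\OO(H)^{3}\oplus\OO(f)^{2}\ \text{ on }\mathbf F_1.
\]
They have $12$ and $13$ sections respectively. A general subspace $U\subset H^0(\G)$ of dimension $7$ generates $\G$, and defines a rank two bundle by
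\[
0\to\G^*\to U^*\otimes\OO\to\E\to0.
\]
As $\G^*$ has no cohomology, $H^0(\E)=U^*$ and $h^1(\E)=h^2(\E)=0$.

The fibre of $\PP(\E)\to\PP^6$ over the point defined by $s\in U$ is the zero scheme of $s$. Let $\Sigma\subset H^0(\G)$ be the cone of sections vanishing on some scheme $Z$ of length two. Then $\E$ is very ample if $U\cap\Sigma=0$. So it suffices to show $\dim\Sigma\le h^0(\G)-7$.

Let $e=0$. On a line of either ruling $\G$ splits as $\OO(1)^3\oplus\OO^2$. If $Z$ lies on such a line, $s$ vanishes on the whole line, and these sections depend on $4+1$ parameters. Otherwise the last four components of $s$ are zero, which leaves $4$ parameters. Thus $\dim\Sigma\le5$.

Let $e=1$. If $Z$ lies on a fibre, $s$ vanishes on that fibre, and these sections depend on $5+1$ parameters. Otherwise the last two components of $s$ are zero, and the first three are linear forms on $\PP^2$ vanishing on the image of $Z$. If $Z\subset C_0$ they depend on $6$ parameters. If not, the image has length two, so the three forms are proportional and depend on $5$ parameters. Thus $\dim\Sigma\le6$.

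Being very ample, $\E$ splits as $\OO(2)\oplus\OO(1)$ on the fibres. So it is prioritary.
\end{proof}

Given $r$, $a$ and $b$, write $a=mr+u$ with $1\le u\le r$, and put
\[
\chi_0=2(a+r)+(m+2)(b-r)+\tfrac12e(m+1)(a+u).
\]

\begin{theorem}\label{main}
Let $Y=\mathbf F_e$, $r\ge2$, $a=c_1f$ and $b=c_1C_0$. The general bundle with invariants $(r,c_1,\chi)$ exists and is very ample if and only if $a\ge r$, $b\ge r$, and one of the following holds:
\begin{itemize}
\item[1)] $a>r$, $(e,b)\ne(0,r)$, and $2r+4\le\chi\le\chi_0$;
\item[2)] either $a=r$ or $(e,b)=(0,r)$, and $\chi=\chi_0$;
\item[3)] $r=2$, $\chi=7$, and $(e,a,b)=(0,3,3)$ or $(1,3,2)$.
\end{itemize}
In these cases it has no higher cohomology. In 1) the bound $\chi\le\chi_0$ is automatic if $\Delta\ge0$. In 2) the equality $\chi=\chi_0$ means $\Delta=0$.
\end{theorem}

\begin{proof}
An ample bundle on $\PP^1$ has degree at least equal to its rank, so we may assume $a,b\ge r$. Put $L_1=\OO((m+1)H+(b-r+1)f)$ and
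\[
\F=L_1\oplus\OO((m+1)H+f)^{u-1}\oplus\OO(mH+f)^{r-u}.
\]
This is a sum of very ample line bundles, balanced on the fibres, with first Chern class $c_1$ and no higher cohomology. From $\chi(\OO(nH+\beta f))=(n+1)(\beta+1)+e\binom{n+1}2$ we get $\chi(\F)=\chi_0$. By \eqref{disc}, $\Delta(\F)=-(r-u)(2(b-r)+ue)\le0$, with equality in the situation of 2). This proves the last two assertions.

\textbf{Sufficiency.} In cases 2) and 3), apply Lemma \ref{basic} to $\F$ and to the bundles of Lemma \ref{sporadic} respectively.

In case 1) we have $m\ge1$. Also $h^1(\F(-2f))=0$ by \eqref{van}, and
\[
h^0(L_1(-2f))=(m+2)(b-r)+e\tbinom{m+2}2\ge3.
\]
So $h^1(L_1(-2f)\otimes\I_T)=0$ for a set $T$ of three general points. Replacing $L_1$ by $L_1\otimes\I_T$ in $\F$ gives a sheaf of the form $\F_{W_0}$. Since the points lie on distinct fibres, it satisfies the assumptions of Lemma \ref{fibres} with $k=1$. Corollary \ref{deform} now applies.

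\textbf{Necessity.} Let the general bundle $\E$ be very ample. If $a=r$, then $\E(-H)$ is trivial on every fibre. So it is a pull back and $\Delta=0$. If $(e,b)=(0,r)$, the other ruling gives the same conclusion. Assume from now on $a>r$ and $(e,b)\ne(0,r)$.

We claim that $\chi\le\chi_0$. On a general fibre $\E$ splits as $\OO(m+1)^u\oplus\OO(m)^{r-u}$, so $h^0(\E(K-mH))=0$. Suppose there is a non zero map $\E\to\OO(mH)$. Removing its divisor of zeros $D$, we get a map to $\OO(mH-D)$ which is onto outside a finite set. The splitting type forces $Df=0$, so $D$ is a sum of fibres. Then $\E_{|C_0}$ has a non zero map to a line bundle of degree $\le0$, which is impossible. Thus $h^2(\E(K-mH))=0$ as well, and $\chi(\E(K-mH))\le0$. No summand of $\F(K-mH)$ has cohomology. Therefore
\[
\chi-\chi_0=\chi(\E(K-mH))-\chi(\F(K-mH))\le0.
\]

Corollary \ref{deform}, with the configuration $W_0$ above, now gives $h^0(\E)\le\chi$. Moreover $b'=b+ea/2\ge r+1$. By Proposition \ref{few}, either $\chi\ge2r+4$, or $r=2$, $\chi=7$, $a=3$ and $2b+3e\in\{6,7\}$. As $b\ge2$, the second alternative is case 3).
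\end{proof}

We now compare this with \cite[Theorem 4.2]{ab}. That statement concerns a given rank two bundle on $\mathbf F_e$ with an exact sequence
\begin{equation}\label{serre}
0\to L\to\E\to M\otimes\I_T\to0,
\end{equation}
where $T$ is finite and reduced. Its hypotheses 1)--6) involve a divisor $A=C_0+xf$ with $x\ge e+2$, and an integer $z\ge1$.

\begin{proposition}\label{given}
In \eqref{serre}, suppose that $L$ is ample, that every fibre contains fewer than $Mf$ points of $T$, and that $h^1(M(-2f)\otimes\I_T)=0$. Then $\E$ is very ample. If $z\le\min\{Lf,Mf\}$, these assumptions follow from hypotheses 2), 4), 5) of \cite[Theorem 4.2]{ab}.
\end{proposition}

\begin{proof}
On a fibre containing $w$ points of $T$, $\E$ is an extension of $\OO(Mf-w)$ by $\OO(Lf+w)$, hence ample. Also $h^1(\E(-2f))=0$ by \eqref{van}. So Lemma \ref{fibres} applies.

Hypothesis 2) consists of $Lf>0$ and our condition on the fibres. Hypotheses 4) and 5) give $h^1(L-zA-f)=h^1(M-zA-f)=0$, and say that $T$ imposes independent conditions on $M-zA-f$. A divisor $D$ with $Df\ge0$ has $h^1(D)=0$ exactly when $DC_0\ge-1$. Thus $LC_0>0$ and $h^1(M-2f)=0$. Finally $T$ imposes independent conditions on $M-2f$, since $|zA-f|$ has no base points.
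\end{proof}

These bundles have $\chi\ge2a+4$, whereas in rank two Theorem \ref{main} reaches $\chi=8$ however large $a$ is. Some restriction on $z$ is necessary, as the following example shows.

\medskip
\noindent\textbf{Example.} Take $e=1$, $L=C_0-f$, $M=3C_0+9f$, and let $T$ be two points of a fibre. A locally free extension \eqref{serre} exists because $T$ has the Cayley--Bacharach property for $K+M-L=7f$. These are the data at the end of \cite[Section 4]{ab}, and they satisfy all six hypotheses with $x=3$, $z=2$. However
\[
\mathrm{Ext}^1(M(-f),L)=H^1(\OO(6f))^*=0,
\]
so the inclusion $M(-f)\subset M\otimes\I_T$ lifts to $\E$. On $C_0$ we get a non zero map from $\OO(5)$ to $\E_{|C_0}$, which has degree $4$. Hence $\E$ is not even nef. The sub line bundle $M(-f)$, and the constraint it puts on very ampleness, appear in \cite[Section 3]{bff}.

\section{Criteria for ruled surfaces on curves of positive genus}

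The bundles of given rank and degree on $C$ form an irreducible stack. For $g\ge1$ its general member $B$ is semistable and has $h^0(B)=\max\{\chi(B),0\}$. We say that a bundle $B$ satisfies $(*)$ if $h^1(B(-\dd))=0$ for all effective $\dd$ of degree two. This condition is open, and it is preserved by twisting with an effective divisor. Put
\[
b_0=(g+1)r+\min\{g,2\}.
\]

\begin{lemma}\label{curve}
Let $g\ge1$, $r\ge2$, and let $B$ be a bundle of rank $r$ and degree $b$ on $C$.
\begin{itemize}
\item[i)] If $B$ is general and $b\ge b_0$, then $B$ satisfies $(*)$.
\item[ii)] If $B$ is very ample and $h^0(B)\le\chi(B)$, then $b\ge b_0$.
\item[iii)] If $B$ is general and $1\le u\le r$, then $B$ has a semistable subbundle $B'$ of rank $u$ whose degree $b_1$ satisfies $ub-rb_1<u(r-u)(g-1)+r$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $g=1$, then $B$ is semistable of slope greater than $2$, and we are done. Let $g\ge2$ and fix $\dd$. We have $h^1(B(-\dd))=h^0(N)$, where $N=B^*\otimes K_C(\dd)$ has $\chi(N)\le-2$.

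A pair $(N,s)$, where $s$ is a section with zero divisor $\mathfrak z$ of degree $j$, is an extension of a bundle $Q$ of rank $r-1$ by $\OO(\mathfrak z)$. Such pairs form a stack of dimension
\[
j+(r-1)^2(g-1)-\chi(Q^*(\mathfrak z))=r^2(g-1)+\chi(N)-(r-1)j.
\]
Since $s$ can be rescaled, the bundles with a section have codimension at least $1-\chi(N)\ge3$. As $\dd$ depends on two parameters, i) follows.

ii) Repeat the construction of Lemma \ref{double} on $C\times C$, with $D$ the diagonal. The bundle $\N$ has rank at most $b-(g+1)r$, and \eqref{chern} holds with $d_\nu=0$. So $\N$ has degree $r-b<0$ on a factor, whence $b\ge(g+1)r+1$. If equality holds, then
\[
0=c_2(\N)=b(b-2r-1)-r(r+1)(g-1)=r^2g(g-1),
\]
and $g=1$.

iii) We may assume $u<r$. Let $b_1$ be the largest integer with $ub-rb_1\ge u(r-u)(g-1)$. Take general bundles $B',B''$ of ranks $u,r-u$ and degrees $b_1,b-b_1$. Then $\chi(B'^*\otimes B'')\ge0$. By a theorem of Hirschowitz, see \cite{rt}, the tensor product of two general bundles is non special, so $h^1(B'^*\otimes B'')=0$. (For $g=1$ this follows from semistability, after a general twist of degree zero.) Hence the subbundle $B'\subset B'\oplus B''$ extends to every small deformation of $B'\oplus B''$, and it stays semistable.
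\end{proof}

\begin{theorem}\label{genus}
Let $Y$ be ruled, with $g\ge1$ and $e\ge2g-1$. Let $r\ge2$ and $\Delta\ge0$. The general bundle with invariants $(r,c_1,\chi)$ exists. It is very ample if and only if $b\ge(g+1)r+\min\{g,2\}$ and one of the following holds:
\begin{itemize}
\item[1)] $a>r$ and $\chi\ge2r+4$;
\item[2)] $a=r$ and $\Delta=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $e>2g-2$, the surface comes from a decomposable bundle \cite[V.2.12]{h}. So $H$ is the class of a section disjoint from $C_0$, still denoted by $H$. We have $\rho_*\OO(H)=\OO\oplus\Lambda$, where $\Lambda=\OO_H(H)$. The line bundle $\Lambda$ has degree $e\ge g$, so it is effective.

Write $a=mr+u$ with $1\le u\le r$. Take a general $B$ of rank $r$ and degree $b$, and $B'\subset B$ as in Lemma \ref{curve} iii). Identifying $H$ with $C$, define
\[
\F=\ker\big(\rho^*B((m+1)H)\to(B/B')\otimes\Lambda^{m+1}\big),
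\]
where the target is supported on $H$. This vector bundle splits as $\OO(m+1)^u\oplus\OO(m)^{r-u}$ on every fibre, and $\F_{|C_0}=B$. It has the Chern classes of $\rho^*B'((m+1)H)\oplus\rho^*(B/B')(mH)$. By \eqref{disc},
\[
\Delta(\F)<u(r-u)(2g-2-e)+2r\le2r.
\]
Now $\Delta\ge0$ and $\Delta\equiv\Delta(\F)\pmod{2r}$, so $\chi\le\chi(\F)$. Thus some $\F_W$, with $\pi(W)$ disjoint from $C_0$, is a prioritary sheaf with the given invariants. By semicontinuity the general bundle $\E$ has $h^0(\E_{|C_0})\le\max\{\chi(B),0\}$.

If $\E$ is very ample, Lemma \ref{curve} ii) gives $b\ge b_0$. As in Theorem \ref{main}, we also get $a\ge r$, and $\Delta=0$ if $a=r$. So assume $b\ge b_0$ and $a\ge r$. Then $B$ satisfies $(*)$, and
\begin{equation}\label{push}
\rho_*\F=\bigoplus_{j=0}^m(B\otimes\Lambda^j)\ \oplus\ (B'\otimes\Lambda^{m+1}).
\end{equation}
If $a=r$, then $B'=B$ and $\Delta(\F)=0$. Lemmas \ref{fibres} and \ref{basic} applied to $\F$ settle case 2).

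Let $a>r$, so that $m\ge1$. The slope of $B'$ exceeds $b/r-g>1$. Hence $B'\otimes\Lambda^{m+1}$ is semistable of slope greater than $1+2e\ge2g+1$. So all summands in \eqref{push} satisfy $(*)$, and $B'\otimes\Lambda^{m+1}(-\dd)$ is globally generated whenever $\deg\dd=2$. We choose $W_0=\{x_1,x_2,x_3\}$, over three distinct fibres, as follows.

The kernel of a general surjection $B\otimes\Lambda\to\CC_{q_1}\oplus\CC_{q_2}$ has degree $b+re-2\ge b_0$. It satisfies $(*)$. Indeed, the pairs formed by $B$ and a surjection vary in an irreducible family, and every bundle of that rank and degree occurs as a kernel. The map $\rho^*(B\otimes\Lambda)\to\F$ given by \eqref{push} is an isomorphism outside $C_0\cup H$. Using it, we lift the two quotients to points $x_1,x_2\in\PP(\F)$ lying outside $\pi^{-1}(C_0\cup H)$. For $x_3$ we take a length one quotient of $\F/\rho^*B(mH)=B'\otimes\Lambda^{m+1}$.

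None of the three quotients vanishes on the subbundle $\OO(m+1)^u$ of its fibre. So on these fibres $\F_{W_0}$ modulo torsion is $\OO(m+1)^{u-1}\oplus\OO(m)^{r-u+1}$. For each effective $\dd$ of degree two, the sections of $B\otimes\Lambda(-\dd)$ take arbitrary values at $x_1,x_2$ and vanish at $x_3$. Some section of $B'\otimes\Lambda^{m+1}(-\dd)$ does not vanish at $x_3$. Therefore $h^1(\F_{W_0}(-\rho^*\dd))=0$, and Corollary \ref{deform} applies with $k=1$.

It shows that $\E$ is very ample if $\chi\ge2r+4$, and that $h^0(\E)\le\max\{\chi,0\}$ in any case. The converse follows from Proposition \ref{few}, because
\[
b'=b+\tfrac12ea\ge(g+1)r+1+\tfrac12(2g-1)(r+1)\ge2gr+2.\qedhere
\]
\end{proof}

A larger lower bound on $b$ removes all assumptions on the surface.

\begin{theorem}\label{any}
Let $Y$ be any ruled surface, $r\ge2$ and $k\ge0$. Assume
\[
\Delta\ge0,\qquad a>kr,\qquad b\ge(2g+k)r+2k+1.
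\]
Then the general bundle with invariants $(r,c_1,\chi)$ exists, and it is $k$-very ample if $\chi\ge(k+1)(r+2)$. For $k=1$ it is very ample if and only if $\chi\ge2r+4$.
\end{theorem}

\begin{proof}
Write $a=mr+u$ as before, so that $m\ge k$. Let $\F=\bigoplus_{i=1}^rL_i$, where $L_i\equiv n_iH+\beta_if$, with $n_i=m+1$ for $i\le u$ and $n_i=m$ otherwise. For $i\ge2$ choose $2g+k-1<\beta_i\le2g+k$. Choose $L_1$ so that $c_1(\F)\equiv c_1$; then $\beta_1\ge2g+3k+1$. By \eqref{disc},
\[
\Delta(\F)\le-2(r-u)\big(b-(2g+k)r\big)\le0,
\]
so $\chi\le\chi(\F)$.

Let $T$ consist of $2k+1$ points on distinct fibres, and let $\dd$ be effective of degree $k+1$. By \eqref{van}, $h^1(L_i(-\rho^*\dd))=0$ for all $i$. For $i=1$ the vanishing persists after subtracting the fibres through $T$. It follows that $h^1(L_1(-\rho^*\dd)\otimes\I_T)=0$. Replacing $L_1$ by $L_1\otimes\I_T$ gives the sheaf $\F_{W_0}$ required in Corollary \ref{deform}. For $k=1$ the converse follows from Proposition \ref{few}, as $b'\ge(2g+1)r+3$.
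\end{proof}

\section{Existence and non existence of threefold scrolls}

For the family of bundles considered in \cite[Section 7]{ab}, no generality assumption is needed.

\begin{corollary}\label{scrolls}
A very ample rank two bundle on $\mathbf F_e$ with $c_1\equiv3C_0+tf$ and second Chern class $c_2$ exists if and only if either
\[
t\ge\max\{3e+2,3\}\quad\text{and}\quad t-e+1\le c_2\le4t-6e-3,
\]
or $(e,t,c_2)$ is one of $(0,2,3)$, $(0,3,10)$, $(1,5,12)$. Every such bundle has $h^1=0$ and $h^0=4t-6e+5-c_2$.
\end{corollary}

\begin{proof}
Let $\E$ be such a bundle. It splits as $\OO(2)\oplus\OO(1)$ on every fibre, so it is prioritary. A smooth cubic scroll does not lie in $\PP^3$, so $H^0(\E)\to H^0(\E_{|f})=\CC^5$ is onto for every $f$. Hence $\rho_*\E$ is globally generated, and $h^1(\E)=h^2(\E)=0$. By Lemma \ref{basic}, the general bundle with the same invariants is very ample.

Thus existence is decided by Theorem \ref{main}. It remains to substitute $r=2$, $a=3$, $b=t-3e$, $\chi=4t-6e+5-c_2$ and $\chi_0=3t-5e+4$.
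\end{proof}

The lower bound on $c_2$ is that of \cite[Proposition 7.2]{ab}. On $\mathbf F_1$, with $c_1\equiv3C_0+5f$, very ample bundles exist exactly for $5\le c_2\le12$. The values up to $11$ were obtained in \cite{ab}. The value $12$ gives a smooth, linearly normal threefold scroll over $\mathbf F_1$ of degree $9$ and sectional genus $5$ in $\PP^6$, the remaining case from \cite{fl} discussed there. By Lemma \ref{sporadic}, one such bundle is the cokernel of a general map
\[
\OO(-C_0-f)^{3}\oplus\OO(-f)^{2}\to\OO^{7}.
\]

\end{document}
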